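\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\noindent\textbf{\large The two-phase Stefan problem for degenerate parabolic equations: classical solvability without non-degeneracy and compatibility conditions}

\bigskip

We show that the multidimensional two-phase Stefan problem for equations of porous medium type has a local in time classical solution for every $C^1$ initial interface and every continuous initial temperature with the proper signs. The free boundary is $C^\infty$ except at points which are still waiting at their initial position. We find the sharp order of vanishing of the data at which waiting appears.

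\bigskip

Key words: Stefan problem, porous medium equation, classical solution, waiting time, regularity of the free boundary.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Formulation of the problem and the main theorem}

For uniformly parabolic equations the classical solvability of the Stefan problem with regular, compatible and non-degenerate data is well known; see \cite{Me,PSS,HNS}. The regularity of flat or Lipschitz free boundaries is studied in \cite{ACS,Ko,DFS,FGJ}. For the heat equation, Choi and Kim \cite{CK} proved that an initial interface with small Lipschitz constant regularizes, assuming a bound on $\Delta u_0$ and a lower bound on $|\nabla u_0|$ in both phases. For degenerate equations in several variables the best result known to us is that of Degtyarev \cite{De}, which we recall after stating the problem.

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain whose boundary consists of two closed $C^3$ surfaces $\Gamma^\pm$. A closed surface $\Gamma\subset\Omega$ divides $\Omega$ into domains $\Omega^\pm$ with $\partial\Omega^\pm=\Gamma\cup\Gamma^\pm$. Given constants $m>1$ and $k,a^\pm>0$, put
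\[
v=\frac{a^\pm}{km}|u|^{m-1}u\quad\text{for }\pm u\ge0,\qquad \alpha=\frac{m-1}m,\qquad s_\pm=\max\{\pm s,0\}.
\]
One looks for a temperature $u$ and an interface $S$ such that
\begin{equation}\label{pb}
\begin{gathered}
u_t=\dv(a^\pm|u|^{m-1}\nabla u)\ \text{ in }\{\pm u>0\},\qquad
u=0,\quad V=|\nabla v_+|-|\nabla v_-|\ \text{ on }S,\\
u=g\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .
\end{gathered}
\end{equation}
Here $V$ is the normal velocity towards the negative phase. Let $b(v)=u/k$; for each sign of $v$ this is a multiple of $|v|^{1-\alpha}$. The weak form of \eqref{pb} is
\begin{equation}\label{weak}
E_t=\Delta v,\qquad E=\chi+b(v),
\end{equation}
where $0\le\chi\le1$, $\chi=1$ on $\{v>0\}$ and $\chi=0$ on $\{v<0\}$.

In \cite{De} it is assumed that $\Gamma\in C^{4+\gamma}$, that $v_0=v(\cdot,0)$ lies in a weighted class $C^{2+\gamma'}$ on each side of $\Gamma$, that first order compatibility conditions hold, and that $|\nabla v_0|\ge c>0$ on both sides of $\Gamma$. The conclusion is the existence of a local classical solution whose free boundary is, up to $t=0$, of spatial class $C^{2-\alpha+\gamma(1-\alpha/2)}$, where $\gamma<\min\{\alpha,1-\alpha,\gamma'\}$. We assume only that
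\begin{equation}\label{data}
\begin{gathered}
\Gamma\in C^1,\qquad u_0\in C(\overline\Omega),\qquad \pm u_0>0\text{ in }\Omega^\pm,\\
g\text{ is bounded and continuous},\qquad \pm g>0\text{ on }\Gamma^\pm,\qquad g(\cdot,0)=u_0|_{\partial\Omega}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Under \eqref{data} there is $T>0$ such that the unique weak solution has the following properties on $[0,T]$.

\textup{(a)} The set $S=\{u=0\}$ is locally, after a rotation in $x$, a graph $x_N=f(x',t)$ separating the phases. The functions $f$, $\nabla f$ are continuous for $t\ge0$, and $f_t$ is continuous for $t>0$. Let $\nu$ be the spatial unit normal pointing into the positive phase. At every $(x_0,t_0)\in S$ with $t_0>0$,
\[
v(x,t_0)=\lambda^+y_+-\lambda^-y_-+o(|x-x_0|),\qquad y=(x-x_0)\cdot\nu .
\]
The fluxes $\lambda^\pm$ are continuous on $S\cap\{t>0\}$, and $V=\lambda^+-\lambda^-$ there. Thus all the relations \eqref{pb} hold pointwise.

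\textup{(b)} There is an upper semicontinuous function $t_*:\Gamma\to[0,T]$ such that the set $W=\{(x,t):x\in\Gamma,\ 0\le t\le t_*(x)\}$ lies in $S$, and $\lambda^+=\lambda^-=0$ on $W\cap\{t>0\}$. Near every point of $S\setminus W$ both fluxes are positive, $S$ is $C^\infty$ in space and time, and $v$ is of class $C^{1+1/m}$ in the closure of each phase.

\textup{(c)} Let $x_0\in\Gamma$. If for at least one of the two signs
\begin{equation}\label{nowait}
\limsup_{r\to0}\ r^{-N-\frac2{m-1}}\int_{B_{r/4}(x_0\pm r\nu(x_0))}|u_0|\,dx=\infty,
\end{equation}
then $t_*(x_0)=0$. If $|u_0(x)|\le C|x-x_0|^{2/(m-1)}$, then $t_*(x_0)\ge c>0$, where $c$ depends on $C$ but not on $x_0$.
\end{theorem}

In particular, the whole free boundary is $C^\infty$ for $0<t\le T$ if $|u_0|\ge c\dist(x,\Gamma)^p$ on \emph{one} side of $\Gamma$ with some $p<2/(m-1)$. The hypothesis of \cite{De} corresponds to $p=1/m$ on both sides.

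The exponents are sharp. If $|u_0|\le C\dist(x,\Gamma)^{2/(m-1)}$, then by (c) the interface coincides with $\Gamma$ for some time. Hence the range of $p$ cannot be enlarged, and the class $C^1$ in (a) cannot be improved. The exponent $1+1/m=2-\alpha$ is optimal wherever $V\ne0$, because $|\Delta v|=b'(v)|v_t|\asymp|v|^{-\alpha}$ there. At points of $W$ we assert continuity of the fluxes along $S$ only, and not continuity of $\nabla v$ in a full neighbourhood.

The plan of the proof is as follows. Section \ref{s2} contains known facts and barriers. In Section \ref{s3} we integrate $v_\pm$ in time, as in Duvaut's transformation for one phase \cite{Du}. Since $u$ is small near the interface, the integrals are almost harmonic however degenerate the equation is.

Section \ref{s4} is the central one. There we show that high derivatives of the Newtonian potential of one phase are almost constant along suitable paths in the other, and deduce that flatness improves. This can be viewed as a two-phase substitute for Richardson's conservation of moments in Hele-Shaw flow \cite{Ri}.

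Section \ref{s5} gives the spatial regularity and treats the waiting points. The principle that an interface regularizes below a length determined by the accumulated flux appears, for the heat equation, in \cite{CK}. In Section \ref{s6} we prove that both phases are non-degenerate off the waiting set. Section \ref{s7} reduces the problem to a fixed domain and gives smoothness and continuation. The proof is completed in Section \ref{s8}.

\section{Auxiliary results on weak solutions and on the porous medium equation}\label{s2}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N,m,k,a^\pm$.

\subsection{Weak solutions}

We use the following known facts. Problem \eqref{weak} with the data \eqref{data} has a unique bounded weak solution. It satisfies $E\in C([0,\infty);L^1(\Omega))$, and for fixed $g$ the map $E(0)\mapsto E(t)$ is an $L^1$ contraction. Two local weak solutions satisfy Kato's inequality $\partial_t(E-\tilde E)_+\le\Delta(v-\tilde v)_+$; see \cite{Me,Car}. The function $v$ is continuous \cite{Sa,DV}.

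Taking $\tilde E=0$ and $\tilde E=1$ gives
\begin{equation}\label{kato}
\partial_tb(v)_\pm\le\Delta v_\pm,\qquad \partial_t\big(1-\chi+b(v)_-\big)\le\Delta v_- .
\end{equation}
The substitution $(\chi,v)\to(1-\chi,-v)$ interchanges the phases, so we often state results for one sign only.

Let $\Omega_t^+$ and $\Omega_t^-$ be the largest open sets on which $\chi(\cdot,t)=1$ and $\chi(\cdot,t)=0$ a.e., respectively. Put
\[
\Gamma_t=\Omega\setminus(\Omega_t^+\cup\Omega_t^-),\qquad S=\bigcup_{0\le t\le T}\Gamma_t\times\{t\},\qquad d(x,t)=\dist(x,\Gamma_t).
\]
Clearly $v=0$ on $S$; the equality $S=\{v=0\}$ will be proved in Lemma \ref{pos}. For $I=[t_1,t_2]$ define
\[
w_\pm(x)=\int_Iv_\pm(x,t)\,dt,\qquad \F(x_0,r,I)=r^{-2}\sup_{B_r(x_0)}(w_++w_-).
\]
Both \eqref{weak} and $\F$ are invariant under $(x,t)\to(rx,r^2t)$. If $|b(v)|\le\omega$ in $B\times I$, then in $B$
\begin{equation}\label{w}
\Delta w_\pm\ge-\omega,\qquad |\Delta(w_+-w_-)-\chi(t_2)+\chi(t_1)|\le2\omega .
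\end{equation}
Moreover, $|\Delta w_\pm|\le\omega$ in any open part of $B$ which stays in $\Omega_t^\pm$ for all $t\in I$.

\begin{lemma}\label{disp}
If $B_r(x_0)\subset\Omega_{t_1}^+$ and $\F(x_0,r,I)\le1/(8N)$, then $B_{r/2}(x_0)\subset\Omega_t^+$ for all $t\in I$.
\end{lemma}

\begin{proof}
Integrate the second inequality of \eqref{kato} over $[t_1,t]$ and the first over $[t,t_2]$. This gives $\Delta w_-\ge1-\chi(t)$ in $B_r$ for every $t\in I$. If $w_-(x)>0$, then $\chi(t)=0$ near $x$ for some $t$. Hence $\Delta w_-\ge1$ in $\{w_->0\}$.

Suppose $w_-(\bar x)>0$ with $\bar x\in B_{r/2}$. As in \cite{Ca}, the maximum principle for $w_--|x-\bar x|^2/(2N)$ in $\{w_->0\}\cap B_{r/2}(\bar x)$ gives $\sup_{B_r}w_->r^2/(8N)$, a contradiction. So $w_-=0$ in $B_{r/2}$, and then $1-\chi(t)\le0$ there.
\end{proof}

\subsection{The porous medium equation}

The functions $v_\pm$ are subsolutions in $\Omega$, and solutions in their own phases, of
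\begin{equation}\label{pme}
U_t=c^\pm U^\alpha\Delta U,\qquad U\ge0,
\end{equation}
with constants $c^\pm>0$. This equation is understood as the porous medium equation for $U^{1/m}$.

We use the following standard properties \cite{Va}. The comparison principle holds. Bounded solutions obey interior H\"older estimates and are smooth where positive. Positivity at a fixed interior point persists in time. In the Cauchy problem the mass $M$ is conserved, and by time $t$ the support spreads by at most $C(M^{m-1}t)^{1/(N(m-1)+2)}$. We also need two further results.

\emph{The intrinsic Harnack inequality} \cite{DGV}. Let $U(p,t_1)>0$ and $\theta=C_0\rho^2U(p,t_1)^{-\alpha}$. If $U$ is a solution in $B_{C\rho}(p)\times(t_1-C\theta,t_1+C\theta)$, then $U(\cdot,t_1+\theta)\ge cU(p,t_1)$ in $B_\rho(p)$.

\emph{The Aronson--Peletier estimate} \cite{AP}. A nontrivial solution with zero boundary values in a smooth bounded domain $D$ satisfies $U\ge c\,t^{-1/\alpha}\dist(x,\partial D)$ for $t\ge T_1$, where $c$ and $T_1$ depend on $D$ and on the initial function.

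Write $B_r^+=B_r\cap\{x_N>0\}$.

\begin{lemma}\label{spread}
For each $\beta>0$ there are $K_\beta\ge1$ and $c_\beta>0$ with the following property. Let $U$ solve \eqref{pme} in $B_3^+\times(t',t]$, and let $p\in B_{5/2}$, $p_N\ge1/4$, $t'<t_1<t$. Suppose that $U(p,t_1)^\alpha(t_1-t')\ge\beta$ and $U(p,t_1)^\alpha(t-t_1)\ge K_\beta/2$. Then
\[
U(x,t)\ge c_\beta(t-t_1)^{-1/\alpha}x_N\quad\text{in }B_2^+ .
\]
\end{lemma}

\begin{proof}
By the scaling $U\to\Lambda U(x,\Lambda^\alpha t)$ we may assume $U(p,t_1)=1$. The Harnack inequality with a small $\rho=\rho(\beta)$ gives $U\ge c$ in $B_\rho(p)$ at time $t_1+C_0\rho^2$. So at this time $U$ lies above one of finitely many fixed bump functions. Apply the Aronson--Peletier estimate to these functions in a fixed smooth domain $D$ with $B^+_{11/4}\subset D\subset B_3^+$.
\end{proof}

Given $(x_0,t_0)$ and a unit vector $\nu$, we write
\[
y=(x-x_0)\cdot\nu,\qquad Q(r,\lambda)=B_r(x_0)\times[t_0-\lambda^{-\alpha}r^{2-\alpha},t_0].
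\]

\begin{lemma}\label{bar}
Let $U\ge0$ be continuous in $Q(r,\lambda)$, and let $0\le\sigma\le1/8$, $\beta>0$.

\textup{(i)} Suppose $U$ is a subsolution of \eqref{pme}, $U=0$ for $y\le-\sigma r$, and $U\le\lambda(y_++\beta r)$. Then $U\le\lambda(1+C\beta)(y+\sigma r)_+$ in $Q(r/8,\lambda/2)$.

\textup{(ii)} Suppose $U$ is a solution for $y>\sigma r$, and $U\ge\lambda(y-\beta r)$. Then $U\ge\lambda(1-C\beta)(y-\sigma r)_+$ in $Q(r/8,\lambda/2)$.
\end{lemma}

\begin{proof}
Move the origin to $(x_0\mp\sigma r\nu,t_0)$, and scale the radius $r/2$ and the slope $\lambda$ to $1$. Then in $B_1^+\times[-1,0]$ we have $U\le x_N+2\beta$ in case (i), and $U\ge x_N-2\beta$ in case (ii). It suffices to estimate $U$ at a point $(\bar x,\bar t)\in B_{1/2}^+\times[-1/2,0]$.

For $t\le\bar t$ put $\pi=|x'-\bar x'|^2+\bar t-t$. Then $\pi+x_N\ge1/4$ if $|x|=1$ or $t=-1$. With a large constant $B$ consider
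\[
\overline U=x_N+8\beta\big(\pi+B(2x_N-x_N^{2-\alpha})\big),\qquad
\underline U=\psi_++B\beta\psi_+^{2-\alpha},
\]
where $\psi=(1-(B+8)\beta)x_N-8\beta\pi$.

We have $\overline U\ge x_N$, $\overline U_t=-8\beta$ and $\Delta\overline U\le-cB\beta x_N^{-\alpha}$. So $\overline U$ is a supersolution.

In (ii) we may assume that $B\beta$ is small, as otherwise the claim is trivial. Where $\psi>0$ we have $\underline U_t\le16\beta$ and $\Delta\underline U\ge cB\beta\psi^{-\alpha}$, and the corner at $\psi=0$ is convex. So $\underline U$ is a subsolution. Also $\underline U\le(x_N-8\beta(\pi+x_N))_+$.

Comparison and evaluation at $(\bar x,\bar t)$ give both claims.
\end{proof}

\section{The time integrals of the solution near a flat interface}\label{s3}

For $z=(x_0,t_0)\in S$ let $\delta(z,r)$ be the least $\ep\ge0$ such that, for some unit vector $\nu=\nu(z,r)$,
\[
B_r(x_0)\cap\{\pm y>\ep r\}\subset\Omega_{t_0}^\pm .
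\]
If $\delta(z,r)\le\ep$, we say that $z$ is $\ep$-flat at scale $r$. Note that
\begin{equation}\label{tilt}
|\nu(z,r)-\nu(z,r')|\le C\delta(z,r)\qquad\text{for }r/8\le r'\le r .
\end{equation}

We use two small constants $\ep_0\ll\kappa$ depending on $N,m,k,a^\pm$. They are chosen last, first $\kappa$ and then $\ep_0$. Until Section \ref{s8} we make the following assumption, with some $r_0,T>0$.

\medskip
\noindent\textbf{(H)} \emph{The surface $\Gamma_0$ is $C^1$ and is $\ep_0^2$-flat at all scales $r\le r_0$. Every $(x_0,t_0)\in S$ is $\ep_0$-flat at all scales $r\le r_0$. For every such point $B_{2r_0}(x_0)\subset\Omega$, $|b(v)|\le\ep_0^6$ in $B_{r_0}(x_0)\times[0,T]$, and $\F(x_0,r_0,[0,T])\le\ep_0$.}
\medskip

Under (H) each $\Gamma_t$ has measure zero. Every small ball centred on $\Gamma_t$ contains balls of both phases of comparable radius. So Lemma \ref{disp} shows that $\Gamma_t$ is continuous in the Hausdorff distance, that $S$ is compact, and that the phases are relatively open in $\Omega\times[0,T]$.

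\begin{lemma}\label{lin}
Let $z=(x_0,t_0)\in S$, $t_0\in I$, $r\le r_0$ and $\F(x_0,r,I)\le F\le c$. Let $|b(v)|\le\omega$ in $B_r(x_0)\times I$. Put $\nu=\nu(z,r)$ and $\sigma=\delta(z,r)+\sqrt F$. Then
\begin{equation}\label{strip}
B_{3r/4}(x_0)\cap\{\pm y>C\sigma r\}\subset\Omega_t^\pm\qquad\text{for all }t\in I,
\end{equation}
and there are $A^\pm\in[0,CFr]$ such that
\begin{gather}
|w_\pm-A^\pm y_\pm|\le CF|x-x_0|^2+C(F\sigma+\omega)r^2\quad\text{in }B_{r/2}(x_0),\label{lin1}\\
\sup_{B_{r/4}(x_0)}w_\pm\le C\min\{A^\pm r,\ w_\pm(x_0\pm r\nu/4)\}+C(F\sigma+\omega)r^2.\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
Let $x_0=0$, $r=1$, and take $t<t'$ in $I$. By Lemma \ref{disp}, a point of $\Gamma_{t'}\cap B_{7/8}$ is within $C\sqrt F$ of $\Gamma_t$. Conversely, within $C\sqrt F$ of a point of $\Gamma_t\cap B_{7/8}$ there are balls of both phases to which Lemma \ref{disp} applies, so this point is within $C\sqrt F$ of $\Gamma_{t'}$. Comparing each time with $t_0$ gives \eqref{strip}.

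Let $s=C\sigma$. We have $\Delta w_+\ge-\omega$, $w_+\le F$, and $w_+=0$ for $y\le-s$. Hence $w_+\le CF(y+s)_++C\omega$ in $B_{2/3}$. Let $H$ be harmonic in $B_{2/3}\cap\{y>s\}$, equal to $0$ on the flat part of the boundary and to $w_+$ on the rest. Then $0\le H\le F$ and $|w_+-H|\le C(F\sigma+\omega)$. Put $A^+=\partial_\nu H(s\nu)$. Odd reflection and Taylor's formula give \eqref{lin1}, and the boundary Harnack inequality for $H$ gives \eqref{lin2}.
\end{proof}

The next lemma says that smallness of $\F$ passes from small scales to large ones.

\begin{lemma}\label{dbl}
Let $(x_0,t_0)\in S$, $t_0\in I$ and $r\le\rho\le R\le r_0$. Let $|b(v)|\le\omega$ in $B_R(x_0)\times I$, and write $\F(\rho)=\F(x_0,\rho,I)$. If $\F(r)\le\kappa$, then $\F(R)\le1$ and
\[
\F(\rho)\le C\Big(\sqrt{r/\rho}\,\F(r)+\omega+\frac\rho R\F(R)\Big).
\]
\end{lemma}

\begin{proof}
We may take $0<\omega\le\ep_0$. Let $\kappa_0$ be small, $B$ large, and $B(\kappa+\ep_0)\le\kappa_0/512$. Assume first that $\F(R)\le\kappa_0/256$. Put
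\[
\Phi(\rho)=B\big(\sqrt{r/\rho}\,\F(r)+\omega\big)+128\frac\rho R\F(R),
\]
so that $\Phi\le\kappa_0$ on $[r,R]$. We claim that $\F\le\Phi$ there.

If not, shrink $I$ to an interval $I'\ni t_0$ such that $\F'=\F(x_0,\cdot,I')$ satisfies $\max_{[r,R]}\F'/\Phi=1$. Let the maximum be attained at $\rho$. On $[R/4,R]$ we have $\F'\le16\F(R)<\Phi$. Hence $\rho<R/4$ and $\F'(4\rho)\le4\Phi(\rho)$.

Apply Lemma \ref{lin} to $I'$ at scale $4\rho$. By \eqref{lin2}, $\max A^\pm\ge c\rho\Phi(\rho)$. Then by \eqref{lin1}
\[
\F'(\eta\rho)\ge\eta^{-2}\Phi(\rho)\big(c\eta-C\eta^2-C(\ep_0+\sqrt{\kappa_0}+B^{-1})\big)>\eta^{-1/2}\Phi(\rho),
\]
if we fix first a small $\eta$, and then $\kappa_0$ and $B\ge\eta^{-2}$. If $\eta\rho\ge r$, this contradicts $\F'(\eta\rho)\le\Phi(\eta\rho)\le\eta^{-1/2}\Phi(\rho)$. If $\eta\rho<r$, it gives
\[
\F(r)\ge\eta^2\F'(\eta\rho)>\eta^{3/2}\Phi(\rho)\ge B\eta^2\F(r),
\]
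again a contradiction. This proves the claim.

For $R=r_0$ and $\omega=\ep_0$ the extra assumption holds by (H). The claim then gives $\F\le\kappa_0/256$ on all of $[r,r_0]$, so the extra assumption always holds.
\end{proof}

For $z=(x_0,t_0)\in S$ define
\[
\ell(z)=\inf\{r>0:\F(x_0,r,[0,t_0])\le\kappa\},\qquad W=\{z\in S:\ell(z)=0\}.
\]
By (H), $\ell\le\sqrt{\ep_0/\kappa}\,r_0$. For $\ell=\ell(z)<\rho\le R\le r_0$ and any $I=[t,t_0]$, Lemma \ref{dbl} gives $\F(x_0,R,I)\le1$ and
\begin{equation}\label{ell}
\F(x_0,\rho,I)\le C\Big(\sqrt{\ell/\rho}+\sup_{B_R(x_0)\times I}|b(v)|+\frac\rho R\F(x_0,R,I)\Big).
\end{equation}
For $R=r_0$ the right side is at most $C(\sqrt{\ell/\rho}+\ep_0)$. Since $\F$ is continuous in $(x_0,t_0)$, it follows that
\begin{equation}\label{ellc}
\text{if }z_j\to z\text{ in }S,\text{ then }\quad \ell(z)=0\iff\ell(z_j)\to0 .
\end{equation}
In particular $W$ is closed.

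By \eqref{strip}, $\Gamma_t$ meets $B_\rho(x_0)$ for all $\rho>\ell(z)$ and all $t\le t_0$. Hence $(x_0,t_0)\in W$ implies $\{x_0\}\times[0,t_0]\subset W$. So $W$ has the form stated in Theorem \ref{main}(b).

\section{The linearization of the motion and the improvement of flatness}\label{s4}

In this section
\[
0<\ep\le\ep_0,\qquad L=\ep^{-1/10},\qquad \tau=\ep^4,\qquad n=100 .
\]
Let $G$ be the fundamental solution of $\Delta$, normalized so that $2\partial_NG$ is the Poisson kernel of the upper half-space. For $p\in\Omega_t^+$ put
\[
\M(p,t)=-\int_{\Omega_t^-}D^nG(p-x)\,dx,\qquad \Theta(p,t)=\int_{\Omega_t^-}|p-x|^{2-n-N}dx .
\]
The tensor $\M$ is harmonic in $p$. If $d(p,t)\le r_0$, then $|\M|\le C\Theta$ and $\Theta\asymp d(p,t)^{2-n}$. A half-space in place of $\Omega^-_t$ gives $\M=0$, because then $\M$ is harmonic, depends on one variable and decays.

\subsection{The interface at a fixed time}\label{s41}

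Fix $t$ and rescale. Suppose that $0\in\Gamma_t$ and that all points of $\Gamma_t\cap B_{8L}$ are $\ep$-flat at all scales up to $16L$. Take $e_N=\nu((0,t),8L)$. Then $|x_N|\le8\ep L$ on $\Gamma_t\cap B_{8L}$. Summing \eqref{tilt} over scales gives
\begin{equation}\label{lip}
|x_N-\tilde x_N|\le C\ep|\log\ep|\,(|x'-\tilde x'|+\ep)\qquad\text{for }x,\tilde x\in\Gamma_t\cap B_{4L}.
\end{equation}

For $|x'|<2L$ let $h(x')$ be the height of the top point of $\Gamma_t\cap B_{4L}$ over $x'$, and let $h=0$ elsewhere. Let $H$ be the Poisson extension of $h$, so that $|D^jH(p)|\le C\ep Lp_N^{-j}$. We claim that
\begin{equation}\label{MH}
\big|\partial_N\M(p,t)+\tfrac12D^nH(p)\big|\le C\big(\ep^2L^2p_N^{-n-1}+L^{1-n}\big)\qquad\text{for }|p|\le L,\ p_N\ge\ep^{1/5}.
\end{equation}
To see this, subtract the zero contribution of $\{x_N<0\}$ from the integral for $\partial_N\M$. The region outside the cylinder $|x'|,|x_N|<2L$ contributes $O(L^{1-n})$. By \eqref{lip}, replacing $\Omega_t^-$ by $\{x_N<h\}$ inside the cylinder costs $C\ep^2|\log\ep|\,p_N^{-n}$. What remains is $-\int\!\int_0^{h(x')}\partial_ND^nG(p-x)\,dx_Ndx'$. Setting $x_N=0$ in the kernel costs $C\ep^2L^2p_N^{-n-1}$ and gives $-\frac12D^nH$.

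\subsection{One step back in time}

\begin{lemma}\label{step}
Let $I=[t_1,t_2]$, $p\in\Omega_{t_2}^+$ and $d=d(p,t_2)=|p-x_0|$, where $x_0\in\Gamma_{t_2}$. Let $R=\ep^{-6}d\le r_0$. Assume that the points of $\Gamma_{t_2}\cap B_R(x_0)$ are $\ep$-flat at all scales up to $R$, that $|b(v)|\le\ep^6$ in $B_R(x_0)\times I$, and that
\begin{equation}\label{full}
\F(x_0,d/\ep,I)\le\ep^5 .
\end{equation}
Then there is $p'\in\Omega_{t_1}^+$ with $|p'-p|\le C\tau d$ such that
\[
|\M(p',t_1)-\M(p,t_2)|\le C\tau\ep^{4/3}\Theta(p,t_2),\qquad |\Theta(p',t_1)-\Theta(p,t_2)|\le C\tau\Theta(p,t_2).
\]
If equality holds in \eqref{full}, then also $\Theta(p',t_1)\le(1-c\tau)\Theta(p,t_2)$.
\end{lemma}

\begin{proof}
Normalize $x_0=0$ and $|p|=1$, and use the notation of Section \ref{s41} at time $t_2$. Write $d(x)=d(x,t_2)$, and let $d^\pm$ equal $d$ in $\Omega_{t_2}^\pm$ and $0$ elsewhere.

\emph{The functions $w_\pm$ are almost multiples of $d^\pm$.} Lemma \ref{dbl} gives $\F(0,8/\ep,I)\le C\ep^5$. Let $\bar x\in\Gamma_{t_2}$, $|\bar x|\le\ep^{-1/2}$. We claim that
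\[
\F(\bar x,r,I)\le C\tau/r\qquad\text{for }\ep^2\le r\le4/\ep .
\]
This holds for $r=4/\ep$. If it holds for some $r$ in this range, then Lemma \ref{lin} applies with $F=C\tau/r$, $\sigma\le C\ep$ and $\omega=\ep^6\le CF\ep$. It gives $w_\pm\le C\tau(\rho+\ep r)$ in $B_\rho(\bar x)$ for $\rho\le r$. So the claim holds on $[\ep r,r]$ with a larger constant, and four such steps prove it.

For $\ep^2\le s\le\ep^{-1/2}$ let $A^\pm(\bar x,s)\le C\tau$ be the slopes given by Lemma \ref{lin} at scale $4s\ep^{-1/2}$. By \eqref{lin1},
\[
|w_\pm-A^\pm(\bar x,s)d^\pm|\le C\tau\ep^{1/2}s\quad\text{in }B_{8s}(\bar x).
\]
Hence the slopes change by at most $C\tau\ep^{1/2}$ when $s$ changes by a factor at most $2$ or $\bar x$ moves by at most $s$. With $A^\pm=A^\pm(0,\ep^{-1/2})$ we obtain
\begin{equation}\label{wd}
|w_\pm-A^\pm d^\pm|\le C\tau\ep^{1/2}|\log\ep|\,(d+\ep^2)\quad\text{in }B_{8L}.
\end{equation}
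If equality holds in \eqref{full}, then $A^++A^-\ge c\tau$ by \eqref{lin2}.

By \eqref{strip}, the set $B_{4L}\cap\{x_N>s_0\}$ with $s_0=C\ep L$ stays in the positive phase during $I$. We take
\[
p'=p+2A^+e_N .
\]

\emph{The change of $\Theta$.} Let $\bar p$ be $p$ or $p'$. Let $\varphi$ be the kernel $|\bar p-x|^{2-n-N}$, smoothed in $B_{1/4}(\bar p)$ and cut off in $B_{2L}\setminus B_L$. By \eqref{w} and $L^{2-n}\le\ep^6$,
\[
\Theta(\bar p,t_1)-\Theta(\bar p,t_2)=\int(w_+-w_-)\Delta\varphi\,dx+O(\ep^6).
\]
By \eqref{wd}, $w_\pm=A^\pm(x_N)_\pm+O(\tau\ep^{1/3})$ in $B_{2L}$. With $J=\int_{x_N=0}|p-x|^{2-n-N}dx'\asymp1$ this gives
\begin{equation}\label{dTh}
\Theta(\bar p,t_1)-\Theta(\bar p,t_2)=(A^+-A^-)J+O(\tau\ep^{1/3}).
\end{equation}
Also $\partial_N\Theta(p,t_2)=-J+O(\ep L)$. Hence
\[
\Theta(p',t_1)-\Theta(p,t_2)=-(A^++A^-)J+O(\tau\ep^{1/3}),
\]
which proves both assertions about $\Theta$.

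\emph{The change of $\M$.} Let $\zeta$ be a radial mollifier supported in $B_{1/4}$. Convolution with $\zeta$ does not change harmonic functions. Test \eqref{w} with $-(\zeta*D^nG)(p'-x)$, cut off as before. We get
\begin{equation}\label{dM}
\M(p',t_1)-\M(p',t_2)=-(D^n\zeta*w_+)(p')+O(\ep^6).
\end{equation}
In $B_L^+$ consider
\[
Z(x)=w_+(x+s_0e_N)-A^+(x_N+s_0)+A^+H(x).
\]
There $|\Delta Z|\le\ep^6$ and $|Z|\le C\tau L$. By \eqref{lip}, $d(x',s_0)=s_0-h(x')+O(\ep^2L|\log\ep|)$. So \eqref{wd} gives $|Z|\le C\tau\ep^{3/2}L|\log\ep|$ on $x_N=0$.

Therefore $Z=Z_1+Z_2$, where $|Z_1|\le C\tau\ep^{4/3}$, and $Z_2$ is harmonic, vanishes on $x_N=0$ and is bounded by $C\tau L$. By reflection, $|D^nZ_2|\le C\tau L^{1-n}$ in $B_2^+$. Replacing $p'-s_0e_N$ by $p$ in $D^nH$ costs $C\ep^2L^2$. Thus the right side of \eqref{dM} equals $A^+D^nH(p)+O(\tau\ep^{4/3})$.

On the other hand, by \eqref{MH},
\[
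\M(p',t_2)-\M(p,t_2)=2A^+\partial_N\M(p,t_2)+O(\tau^2)=-A^+D^nH(p)+O(\tau\ep^{4/3}).
\]
The main terms cancel when the two relations are added.
\end{proof}

\begin{lemma}\label{pos}
We have $\pm v(\cdot,t)>0$ in $\Omega_t^\pm$ for $t\le T$.
\end{lemma}

\begin{proof}
Suppose $p\in\Omega_t^+$ and $v(p,t)=0$. Since $u_0>0$ in $\Omega^+$ and positivity persists inside a phase, there is a last time $s<t$ with $p\in\Gamma_s$, and $v(p,\cdot)=0$ on $[s,t]$.

The function $\Theta(p,\cdot)$ is continuous on $(s,t]$ and tends to $\infty$ at $s$. Let $t_2>s$ be the first time at which it takes a given large value. Let $\ep=\ep_0$. By \eqref{strip}, $p$ stays in the positive phase on any interval satisfying \eqref{full}. So there is $t_1\in(s,t_2)$ with equality in \eqref{full}.

As $w_+(p)=0$, \eqref{wd} gives $A^+\le C\tau\ep^{1/3}$, and hence $A^-\ge c\tau$. By \eqref{dTh}, $\Theta(p,t_1)<\Theta(p,t_2)$. This contradicts the choice of $t_2$.
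\end{proof}

\subsection{The improvement of flatness}

\begin{lemma}\label{imp}
Let $z=(x_0,t_0)\in S$, $I=[s,t_0]$ and $R=r/\ep\le r_0$. Suppose that in $B_R(x_0)\times I$ we have $|b(v)|\le\ep^6$, and all points of $S$ are $\ep$-flat at all scales up to $R$. Suppose also that either

\textup{(i)} $s=0$ and $\Gamma_0$ is $\ep^2$-flat at all scales up to $R$, or

\textup{(ii)} $\F(x_0,r,I)\ge\ep^{1/2}$.

\noindent Then $\delta(z,\rho)\le\ep^{26/25}$ for all $\rho\le\ep^6r$.
\end{lemma}

\begin{proof}
Normalize $x_0=0$ and $\rho=1$, so that $R\ge\ep^{-7}$. We first show that
\begin{equation}\label{Ms}
|\M(p_0,t_0)|\le C\ep^{4/3}d(p_0,t_0)^{2-n}\qquad\text{for }p_0\in\Omega_{t_0}^+\cap B_{2L}.
\end{equation}
Apply Lemma \ref{step} repeatedly to obtain points $(p_j,t_j)$ with $t_{j+1}<t_j$. Each step is taken with equality in \eqref{full}, unless it reaches the time $s$ first. Write $d_j,\Theta_j,\M_j$ for the values at $(p_j,t_j)$. Stop when $d_j\ge Ld_0$ or $t_j=s$.

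In all steps but possibly the last, $\Theta_{j+1}\le(1-c\tau)\Theta_j$. Since $\Theta_j\asymp d_j^{2-n}$, the process stops, and
\[
cd_0\le d_j\le CLd_0,\qquad \sum\tau\Theta_j\le C\Theta_0,\qquad\sum\tau d_j\le CLd_0,\qquad\sum\tau d_j^2\le CL^2d_0^2 .
\]
In particular $|p_j-p_0|\le CLd_0$, and all balls used in Lemma \ref{step} lie in $B_R$. Summation gives $|\M_0-\M_j|\le C\ep^{4/3}\Theta_0$. It remains to bound $\M_j$ at the last point.

If $d_j\ge Ld_0$, then $|\M_j|\le CL^{2-n}\Theta_0$.

If $t_j=s$ and (i) holds, compare $\Omega_0^-$ with a half-space at scale $Ld_j$. This gives $|\M_j|\le C(\ep^2L+L^{2-n})\Theta_j$.

Under (ii) the case $t_j=s$ is impossible. Indeed, let $\bar x\in\Gamma_{t_0}$ be nearest to $p_0$. All the balls in \eqref{full} contain $B_{cd_0/\ep}(\bar x)$, so
\[
\F(\bar x,cd_0/\ep,I)\le C\ep^5d_0^{-2}\sum d_j^2\le C\ep^{4/5}.
\]
Lemma \ref{dbl} in $B_{R/2}(\bar x)$ then gives $\F(\bar x,2r,I)\le C\ep^{4/5}$, contrary to (ii). This proves \eqref{Ms}.

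Now use the notation of Section \ref{s41} at time $t_0$. Put $s_1=\ep^{1/5}$ and $s_2=L^{3/4}$. Since $\M$ is harmonic, \eqref{Ms} and \eqref{MH} give
\[
|D^nH(p)|\le C\ep^{4/3}p_N^{1-n}\qquad\text{for }|p'|\le2,\ s_1\le p_N\le s_2 .
\]
Expand $D^2H$ in $p_N$ by Taylor's formula from the height $s_2$, where $|D^jH|\le C\ep Ls_2^{-j}$. We get
\[
|D^2H(p',s_1)|\le C\ep Ls_2^{-2}+C\ep^{4/3}s_1^{-1}\le C\ep^{21/20}.
\]
By \eqref{lip} and Poisson's formula, $|H(p',s_1)-h(p')|\le C\ep s_1|\log\ep|^2$ for $|p'|\le2$. So $h$ is within $C\ep^{21/20}$ of an affine function there. Using \eqref{lip} once more, we obtain $\delta(z,1)\le C\ep^{21/20}\le\ep^{26/25}$.
\end{proof}

\section{Spatial regularity of the interface and the waiting points}\label{s5}

Put $\delta(r)=\sup\{\delta(z,\rho):z\in S,\ \rho\le r\}$ and $\omega(r)=\sup\{|b(v(x,t))|:d(x,t)\le2r,\ t\le T\}$. By continuity of $v$, $\omega(r)\to0$ as $r\to0$.

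\begin{lemma}\label{decay}
We have $\delta(r)\to0$ as $r\to0$. Moreover, there is $\gamma>0$ such that $\delta(z,\rho)\le C(\rho/\ell(z))^\gamma$ for $0<\rho\le\ell(z)$.
\end{lemma}

\begin{proof}
Suppose $\delta(R)\le\ep\le\ep_0$. Decrease $R$ so that $\omega(R)\le\ep^6$ and $\Gamma_0$ is $\ep^2$-flat at all scales up to $R$. Given $(x_0,t_0)\in S$, choose $s$ with $\F(x_0,\ep R,[s,t_0])=\ep^{1/2}$, or $s=0$ if there is no such $s$. By \eqref{strip}, $\Gamma_t$ meets $B_R(x_0)$ for $t\in[s,t_0]$. So Lemma \ref{imp} applies and gives $\delta(\ep^7R)\le\ep^{26/25}$. Iteration proves the first claim.

For the second claim let $r_j=\eta^j\ell(z)$, $j\ge1$, with a small $\eta$. Choose $I_j=[t_j,t_0]$ with $\F(x_0,r_j,I_j)=\kappa$. By Lemma \ref{dbl}, $\F(x_0,r_j,I_{j+1})\le C(\sqrt\eta\,\kappa+\ep_0)\le\kappa/2$. Hence $t_j<t_{j+1}$ and
\begin{equation}\label{half}
\F(x_0,r_j,[t_j,t_{j+1}])\ge\kappa/2 .
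\end{equation}

Let $Q_j=B_{r_j}(x_0)\times I_j$ and $M_j=\sup_{Q_j}|v|$. By \eqref{half} and (H),
\[
t_{j+1}-t_j\ge\kappa r_j^2/(2M_j)\ge r_j^2M_j^{-\alpha}.
\]
So the cylinder $Q(r_j/2,2M_j/r_j)$ with top at any $t\in I_{j+1}$ lies in $Q_j$. Apply Lemma \ref{bar}(i) there with $\beta=1$ and, by \eqref{strip}, $\sigma=C\sqrt\kappa$. It gives $M_{j+1}\le C(\eta+\sqrt\kappa)M_j\le M_j/2$.

Say that $Q_j$ is $\ep$-good if $|b(v)|\le\ep^6$ in $Q_j$ and the points of $S\cap Q_j$ are $\ep$-flat at all scales up to $r_j$. By (H), $Q_1$ is $\ep_0$-good. Suppose $Q_j$ is $\ep$-good, and let $i$ be the first index with $r_i\le\ep r_j/4$. For $(x,t)\in S\cap Q_{i+1}$, \eqref{half} gives $\F(x,2r_i,[t_j,t])\ge\kappa/8\ge\ep^{1/2}$. So Lemma \ref{imp}(ii) applies at $(x,t)$.

Together with the decay of $M_j$, this shows that $Q_{j'}$ is $\ep^{26/25}$-good once $j'-j\ge C|\log\ep|$. The numbers $|\log\ep|$ grow geometrically under iteration. Hence $\delta(z,r_j)\le Ce^{-cj}$, which is the second claim.
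\end{proof}

\begin{lemma}\label{C1}
Locally $S$ is a graph $x_N=f(x',t)$ with $f$ and $\nabla f$ continuous for $0\le t\le T$.
\end{lemma}

\begin{proof}
We show that the oscillation of $\nu(z,\rho)$ over $0<\rho\le r$ tends to zero with $r$, uniformly in $z=(x_0,t_0)$. Let $\ell=\ell(z)$.

Over the scales $\rho\le\min\{r,\ell/\delta(r)\}$ the oscillation is at most $C\delta(r)|\log\delta(r)|$, by \eqref{tilt} and Lemma \ref{decay}. For $\ell/\delta(r)\le\rho\le r$, inequality \eqref{ell} with $R=\sqrt r$ gives
\begin{equation}\label{small}
\F(x_0,\rho,[0,t_0])\le C\big(\sqrt{\delta(r)}+\omega(\sqrt r)+\sqrt r\big)=o(1).
\end{equation}
By \eqref{strip} at $t=0$, the vector $\nu(z,\rho)$ is then within $o(1)$ of the normal to $\Gamma_0$ at a point nearest to $x_0$.

Thus $\nu(z,\rho)\to\nu(z)$ uniformly. For fixed $\rho$ we have $\limsup_{z'\to z}|\nu(z',\rho)-\nu(z,\rho)|\le C\delta(\rho)$, so $\nu$ is continuous on $S$. Finally, $(x-x_0)\cdot\nu(z)=o(|x-x_0|)$ for $x\in\Gamma_{t_0}$, uniformly in $z$. These facts give the graph representation.
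\end{proof}

\begin{lemma}\label{upper}
Let $z=(x_0,t_0)\in S$, $\ell=\ell(z)>0$, $r\le r_0$ and $\lambda r\le c$. If $Q(r,\lambda)\subset\{t\ge0\}$ and $|v|\le\lambda r$ in $Q(r,\lambda)$, then
\[
|v(x,t_0)|\le C\lambda(1+r/\ell)^{C\delta(r)}|x-x_0|\quad\text{in }B_r(x_0).
\]
\end{lemma}

\begin{proof}
Let $\rho_j=8^{-j}r$ and $y_j=(x-x_0)\cdot\nu(z,\rho_j)$. We prove by induction that
\[
v_\pm\le\lambda_j\big((y_j)_\pm+\beta_j\rho_j\big)\quad\text{in }Q(\rho_j,\lambda_j),
\]
starting from $\lambda_0=\lambda$, $\beta_0=1$. In this cylinder $\F\le C(\lambda_j\rho_j)^{1-\alpha}$. So \eqref{strip}, Lemma \ref{bar}(i) and \eqref{tilt} give the next inequality with
\[
\lambda_{j+1}=(1+C\beta_j)\lambda_j,\qquad\beta_{j+1}=C\big(\delta(z,\rho_j)+(\lambda_j\rho_j)^{(1-\alpha)/2}\big).
\]
For $j\ge1$ the numbers $\beta_j$ are small, so $\lambda_j\rho_j$ decays geometrically. By Lemma \ref{decay}, $\sum_j\delta(z,\rho_j)\le C+C\delta(r)\log(1+r/\ell)$. This bounds $\sup\lambda_j$ as required.
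\end{proof}

\begin{lemma}\label{wait}
For every $t'>0$ there are $C,\gamma'>0$, depending on $t'$ and on the solution, such that
\[
\limsup_{x\to x_0}\frac{|v(x,t_0)|}{|x-x_0|}\le C\ell(z)^{\gamma'}\qquad\text{for all }z=(x_0,t_0)\in S\text{ with }t_0\ge t' .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that there are $\eta_0,\sigma_0>0$ with the following property. Suppose that
\[
|v|\le\lambda r\ \text{ in }Q(r,\lambda)\subset\{t\ge0\},\qquad r+\lambda r\le\sigma_0,\qquad \ell(z)\le r(\lambda r)^2 .
\]
Then $|v|\le\lambda\eta r/2$ in $Q(\eta r,\lambda/2)$ for some $\eta\in[\eta_0,1/8]$.

If not, take counterexamples with $\eta_0,\sigma_0\to0$. Put $M=\lambda r$ and consider
\[
M^{-1}v(x_0+rx,\,t_0+r^2M^{-\alpha}t),
\]
rotated so that $\nu(z,r)=e_N$. The relative width of the strip in \eqref{strip} tends to zero. By Lemma \ref{bar}(i) and the interior H\"older estimates, a subsequence converges uniformly in $Q(1/8,1)$ to a function $U$ with $|U|\le C|x_N|$. The functions $\pm U$ solve \eqref{pme} in $\{\pm x_N>0\}$.

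Let $\phi(\rho)=\rho^{-2}\sup_{B_\rho}\int|U|\,dt$, the integral being over the time interval of $Q(1/8,1)$. Divide \eqref{ell} by $M^{1-\alpha}$ and use $\sqrt{\ell/r}\le M\to0$. In the limit,
\[
\phi(\rho)\le C\big(R^{1-\alpha}+(\rho/R)\phi(R)\big)\qquad\text{for }\rho\le R\le1/8 .
\]
Iteration with a fixed small ratio $\rho/R$ gives $\phi(\rho)\le C\rho^{1-\alpha}$. Thus $\int|U(x,t)|\,dt\le C|x|^{3-\alpha}$.

Let $\Lambda$ be the upper limit of $U/x_N$ as $(x,t)\to(0,0)$ with $x_N>0$, and suppose $\Lambda>0$. Along a sequence $\rho\to0$, the functions $U_\rho=\rho^{-1}U(\rho x,\rho^{2-\alpha}t)$ converge to a solution $U_0$ in $\{x_N>0,\ t\le0\}$ with
\[
U_0\le\Lambda x_N,\qquad\int_{-\infty}^0U_0(x,t)\,dt\le C|x|^{3-\alpha}.
\]
If $U_0(x,t)=\Lambda x_N$ at some point with $x_N>0$, the strong maximum principle gives equality at this $x$ for all earlier times. This contradicts the integral bound, so $U_0<\Lambda x_N$.

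Hence for any $\beta>0$ there are $\mu\in(0,\Lambda/2)$ and $\rho$ such that, in $Q(1,\Lambda/2)$, we have $U_\rho\le(\Lambda-\mu)x_N$ for $x_N\ge\beta$ and $U_\rho\le(\Lambda+\mu)x_N$ for $x_N>0$. So $U_\rho\le(\Lambda-\mu)x_N+2\mu\beta$ for $x_N>0$. Lemma \ref{bar}(i) gives $\Lambda\le\Lambda-\mu+C\mu\beta$, which is false for small $\beta$.

Thus $\Lambda=0$, and the same holds in the negative phase. So $|U|\le\eta/4$ in $Q(\eta,1/2)$ for some $\eta>0$. This contradicts the choice of the sequence and proves the claim.

\emph{Step 2.} We may assume that $\sigma_0$ is less than the constant $c$ of Lemma \ref{upper}. Start from a small radius $r_*$ and $\lambda=\sigma_0/(2r_*)$. By continuity of $v$, the first two hypotheses of Step 1 then hold for all $z$ with $t_0\ge t'$.

Apply Step 1 repeatedly while the third hypothesis holds. Each time $\lambda$ is halved and $r$ is multiplied by a factor in $[\eta_0,1/8]$. Hence $cr\le\lambda\le Cr^{\gamma_0}$ throughout, where $\gamma_0=\log2/|\log\eta_0|$ and $c,C$ depend on $r_*$.

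If $\ell=0$, the process never stops, and $|v(x,t_0)|\le C|x-x_0|^{1+\gamma_0}$. Otherwise it stops with $\ell>r(\lambda r)^2\ge cr^5$. Then Lemma \ref{upper} bounds the upper limit in question by
\[
Cr^{\gamma_0-C'\delta(r_*)}\le Cr^{\gamma_0/2}\le C\ell^{\gamma_0/10}.
\]
Here $C'$ does not depend on $r_*$, and $r_*$ is chosen so that $C'\delta(r_*)\le\gamma_0/2$.
\end{proof}

\section{Non-degeneracy of both phases outside the waiting set}\label{s6}

Fix $q\in(1,2)$ with $q-1\le q\alpha<1$, and let $K=K_1$ be the constant of Lemma \ref{spread}. Let $z=(x_0,t_0)\in S$, $r\le r_0/8$ and $0<\theta\le t_0$. We call the pair $(r,\theta)$ \emph{active} at $z$ if there are $p\in B_{2r}(x_0)$ and $t_1\in(t_0-\theta,t_0)$ with
\[
d(p,t_0)>r/2,\qquad |v(p,t_1)|^\alpha\min\{t_0-t_1,\ t_1-t_0+\theta\}>Kr^2 .
\]
It is active in the positive or negative phase according to the sign of $v(p,t_1)$. An active pair stays active if $\theta$ is increased. We shall use the elementary bound
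\begin{equation}\label{int}
\int_0^\infty\min\{M,(Kr^2/s)^{1/\alpha}\}\,ds\le CM^{1-\alpha}r^2 .
\end{equation}

\begin{lemma}\label{act}
\textup{(i)} If $\F(x_0,r,[t_0-\theta,t_0])\ge\kappa$, then $(r,\theta)$ is active.

\textup{(ii)} There is $\eta\in(0,1)$ such that, if $(r,\theta)$ is active, then so is $(\eta r,\eta^{2-q\alpha}\theta)$. Moreover, $|v(\cdot,t_0)|\ge c(r^2/\theta)^{1/\alpha}$ on one of the sets $B_r(x_0)\cap\{\pm y>r/4\}$, where $\nu=\nu(z,8r)$.
\end{lemma}

\begin{proof}
(i) Decrease $\theta$ so that $\F=\kappa$. By Lemma \ref{dbl}, $\F\le C\kappa$ at scale $4r$. Then \eqref{lin2} gives $w_\pm(x_0\pm r\nu(z,4r))\ge c\kappa r^2$ for one of the signs. If the pair were not active, \eqref{int} and (H) would bound this quantity by $C\ep_0r^2$.

(ii) By (i) we may decrease $\theta$ so that the pair is still active and $\F\le\kappa$. By Lemma \ref{dbl}, \eqref{strip} holds at scale $8r$ with $\sigma\le C\sqrt\kappa$. Let the pair be active in the positive phase, and put $\theta_1=t_0-t_1$. Lemma \ref{spread} gives
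\begin{equation}\label{low}
v_+\ge c(r^2/\theta_1)^{1/\alpha}\big(y/r-C\sigma\big)\quad\text{in }B_r(x_0)\times[t_0-\theta_1/2,t_0].
\end{equation}
This proves the last assertion. At $p'=x_0+\eta r\nu$ and $t_1'=t_0-\eta^{2-q\alpha}\theta_1/2$ it gives
\[
v(p',t_1')^\alpha(t_0-t_1')\ge c\eta^{2-(q-1)\alpha}r^2>K(\eta r)^2,
\]
provided $\eta$ is small and $\sqrt\kappa\ll\eta$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $z_0\in S\setminus W$. Near $z_0$ we have $cd\le|v|\le Cd$, and $\nabla v$ is H\"older continuous in $(x,t)$ in the closure of each phase. The constants here and in the proof may depend on $z_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: upper bounds.} By \eqref{ellc}, $\ell\ge c$ near $z_0$. So Lemma \ref{upper} gives $|v|\le Cd$ near $z_0$, and Lemma \ref{decay} gives $\delta(z,\rho)\le C\rho^\gamma$. We may take $\gamma\le1-\alpha$.

Let $z=(x_0,t_0)\in S$ be near $z_0$, and let $t_0\in I$. While $\F(x_0,r,I)\le\kappa$, the interface meets $B_r(x_0)$ throughout $I$, so $|v|\le Cr$ in $B_r(x_0)\times I$. By continuity in $I$ we get $\F(x_0,r,I)\le C|I|/r\le\kappa$ for $|I|\le cr$. Thus $f$ is Lipschitz in $t$. With $\nu=\nu(z)$ we obtain
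\begin{equation}\label{para}
|y|\le C\big(|x-x_0|^{1+\gamma}+|t-t_0|\big)\quad\text{on }S\text{ near }z .
\end{equation}

\emph{Step 2: a Hopf lemma.} There is $\beta_0>0$ with the following property: if a pair with $r\le\beta_0$ and $\theta\le\beta_0r$ is active at $z_0$ in one phase, then $|v|\ge cd$ in that phase near $z_0$.

Let the phase be positive. The same $p$ and $t_1$ serve for all $z\in S$ close to $z_0$. By \eqref{para} and Lemma \ref{spread}, \eqref{low} holds at $z$ with $\nu=\nu(z)$ and $\sigma=C\beta_0^\gamma$. That is,
\[
v_+\ge\lambda(y-C\beta_0^\gamma r)\ \text{ in }Q(c_1r,\lambda),\qquad \lambda=cr^{-1}(r^2/\theta_1)^{1/\alpha}.
\]
Let $\rho_j=8^{-j}c_1r$. By \eqref{para}, the interface in $Q(\rho_j,\lambda/2)$ lies in $|y|\le C\beta_0^\gamma8^{-j\gamma}\rho_j$. Apply Lemma \ref{bar}(ii) successively in these cylinders. The slope is multiplied by $\prod_j(1-C\beta_0^\gamma8^{-j\gamma})\ge1/2$. Hence $v(x_0+s\nu,t_0)\ge\lambda s/4$ for $0<s<cr$, as required.

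By Lemma \ref{act}, there are active pairs at $z_0$ with $r\to0$ and $\theta\le Cr^{2-q\alpha}=o(r)$. So one phase, say the positive one, satisfies $|v|\ge cd$.

\emph{Step 3: the gradient in a non-degenerate phase.} We follow Krylov's boundary argument \cite{Kr}; for a fixed smooth domain a result of this kind is proved in \cite{JRX}. Let $z\in S$ be near $z_0$. Suppose that
\[
\lambda(y-Cr^{1+\gamma})\le v_+\le\Lambda(y+Cr^{1+\gamma})_+\quad\text{in }Q(r,1),\qquad c\le\lambda\le\Lambda\le C .
\]
This holds for an initial small $r$, by \eqref{para}.

Fix a small $\beta>0$. In $Q(r,1)\cap\{y>\beta r/2\}$ the differences between $v$ and the two bounds are nonnegative solutions of $Z_t=c^+v^\alpha\Delta Z$. After scaling, this equation is uniformly parabolic. At the point $(x_0+r\nu/2,\,t_0-\frac34r^{2-\alpha})$ one of the differences is at least $(\Lambda-\lambda)r/4$. By Harnack's inequality, that difference is at least $\mu r$ in $Q(r/2,1)\cap\{y\ge\beta r\}$, where $\mu=c(\beta)(\Lambda-\lambda)$.

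If it is the lower one, then $v_+\ge(\lambda+\mu)y-\beta\mu r-Cr^{1+\gamma}$ in $Q(r/2,1)$. By Lemma \ref{bar}(ii), in a cylinder $Q(\eta r,1)$ with a fixed $\eta$ we may replace $\lambda$ by
\[
\lambda+\mu-C\beta\mu-Cr^\gamma\ge\lambda+\mu/2-Cr^\gamma .
\]
By Lemma \ref{bar}(i), $\Lambda$ increases by at most $Cr^\gamma$. The other case is symmetric.

The losses $Cr^\gamma$ are summable, and up to them $\Lambda-\lambda$ decreases by a fixed factor at each step. Hence $|v_+-\lambda^+(z)y_+|\le Cr^{1+\gamma_1}$ in $Q(r,1)$ for all small $r$, with some $\gamma_1>0$. Interior estimates then give $|D^2v|\le Cd^{\gamma_1-1}$ and $|\nabla v_t|\le Cd^{\gamma_1-2+\alpha}$. As $S$ is a Lipschitz graph, $\nabla v$ is H\"older continuous up to $S$.

\emph{Step 4: the other phase.} Let $z_0=(0,0)$ and $\nu(z_0)=e_N$. By Steps 2 and 3 it suffices to find a pair as in Step 2 which is active in the negative phase. Suppose there is none.

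Fix a small $\beta\le\beta_0/2$, put $I=[-\beta r,0]$, and let $r\to0$. The pair $(r,2\beta r)$ is not active in the negative phase. So \eqref{int} with $M=Cr$ gives $w_-(-r\nu(z_0,4r))=o(r^2)$. By \eqref{lin2} with $F=C\beta$,
\[
w_-\le C\beta^{3/2}r^2+o(r^2)\quad\text{in }B_r .
\]
In $B_r\times I$ we also have $f(x',t)=f(0,t)+o(r)$ and $v_+=\lambda(x_N-f(0,t))_++o(r)$, where $\lambda=\lambda^+(z_0)>0$.

Test \eqref{w} with $\varphi(x/r)$, where $\varphi\in C_0^\infty(B_1)$ is independent of $x_N$ for $|x_N|\le1/4$ and $\int\varphi(x',0)\,dx'=1$. The result is
\[
f(0,-\beta r)=\lambda\beta r+O(\beta^{3/2}r)+o(r).
\]
Thus $f(0,t)\ge\lambda|t|/2$ for small $t<0$: the interface advances into the negative phase.

Put $X=x+\frac12\lambda te_N$ and $\psi=-X_N-\sigma|X|$. Here $\sigma>0$ is so small that $\psi_t\le-\lambda/4$ and, where $\psi>0$,
\[
\Delta\psi^q=q\psi^{q-2}\big((q-1)|\nabla\psi|^2-\sigma(N-1)\psi/|X|\big)\ge0 .
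\]
Since $\nabla f$ is continuous, the set $\{\psi>0\}$ lies in the negative phase for $-\theta_0\le t\le0$ and $x$ near $0$, if $\theta_0$ is small. Choose a small $R$ with $\overline B_R\subset\Omega_{-\theta_0}^-$. In $B_R\times[-\theta_0,0]$ consider
\[
\underline U=\mu\big(\psi_+^q-B|x|^2\big)_+ .
\]
For large $B$ it vanishes on $|x|=R$. For small $\mu$ it lies below $v_-$ at $t=-\theta_0$, by Lemma \ref{pos}. Where it is positive,
\[
\underline U_t\le-c\mu\psi^{q-1},\qquad\underline U^\alpha\Delta\underline U\ge-CB\mu^{1+\alpha}\psi^{q\alpha}.
\]
As $q\alpha\ge q-1$, it is a subsolution for small $\mu$. For $t<0$ its support lies inside the negative phase.

Comparison gives $v_-(-re_N,t)\ge cr^q$ for small $r$ and $-\theta_0\le t\le0$. Since $q\alpha<1$, the pair $(r,\beta_0r)$ is then active in the negative phase for small $r$. This is a contradiction.
\end{proof}

\section{Reduction to a fixed domain. Smoothness and continuation}\label{s7}

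Near a point of $S\setminus W$ with normal $e_N$ we take $\xi=v$ as an independent variable, as is done for the heat equation in \cite{Me,Ko}. Define $\Psi$ by $v(x',\Psi(x',\xi,t),t)=\xi$, and let $P=\nabla\Psi=(\nabla'\Psi,\Psi_\xi)$. By Lemma \ref{nondeg}, $P$ is H\"older continuous on each side of $\xi=0$, and $c\le\Psi_\xi\le C$.

For $\xi\ne0$ the chain rule gives
\[
b'(\xi)\Psi_t=\dv\A(P),\qquad \A(P)=\Big(P',\,-\frac{1+|P'|^2}{P_N}\Big).
\]
The part of \eqref{weak} carried by $S$ says that $f_t=\Psi_t|_{\xi=0}$ equals the jump of $\A_N(P)$ across $\xi=0$. This is the Stefan condition. The two relations together are the single equation
\begin{equation}\label{hod}
\mu\Psi_t=\dv\A(\nabla\Psi),\qquad\mu=b'(\xi)\,d\xi+\delta_{\xi=0}.
\end{equation}
The measure $\mu$ is finite, does not depend on $(x',t)$, and satisfies $\mu\ge c\,d\xi$. The equation is parabolic, since
\[
D\A(P)X\cdot X=|X'-P'X_N/P_N|^2+X_N^2/P_N^2 .
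\]

\begin{lemma}\label{smooth}
On each side of $\xi=0$, $\Psi$ is of class $C^{2-\alpha}$ in $\xi$ with values in $C^\infty_{x',t}$. This holds up to and including $t=T$.
\end{lemma}

\begin{proof}
Let $\gamma\le1/2$ be a H\"older exponent of $P$. Let $\Delta_h$ be the difference with step $h>0$ in one of the directions $x_1,\dots,x_{N-1},-t$. All norms below are local. We show that the property
\begin{equation}\label{nik}
\|\Delta_h^jP\|_{L^2}\le Ch^s
\end{equation}
for an exponent $s$ implies the same property for $s+\gamma$. By Marchaud's inequality, an estimate of this form, in any $L^p$, holds for all integers $j>s$ if it holds for one. It is true for $s=\gamma$.

\emph{The nonlinear term.} Let $l\ge2s+2$, and let $\Pi(\theta)=\sum_{j\le l}\binom\theta j\Delta_h^jP$ be the Newton interpolation polynomial. Then
\[
\Delta_h^l\A(P)=\int_{[0,1]^l}(\A\circ\Pi)^{(l)}(\theta_1+\dots+\theta_l)\,d\theta=D\A(P)\Delta_h^lP+\mathcal R .
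\]
With $D_i=\sum_{j=i}^l|\Delta_h^jP|$, the chain rule gives
\[
|\mathcal R|\le Ch^\gamma D_l+C\sum_{J\ge2}\ \sum_{i_1+\dots+i_J=l}D_{i_1}\cdots D_{i_J},
\]
where all indices are positive. Interpolation between $L^2$ and $L^\infty$ bounds $\Delta_h^lP$ in $L^{2l/i}$ by $Ch^{si/l+\gamma(1-i/l)}$. This exponent is less than $i$, so by Marchaud's inequality $D_i$ obeys the same bound. H\"older's inequality gives $\|\mathcal R\|_{L^2}\le Ch^{s+\gamma}$. In particular $\|\Delta_h^l\A(P)\|_{L^2}\le Ch^s$.

\emph{The lower order term.} Put $Z=\Delta_h^{l+1}\Psi$, so that $\|\nabla Z\|_{L^2}\le Ch^s$. We claim that
\[
\|Z\|_{L^2(dx'\,d\mu\,dt)}\le Ch^{s+1/2}.
\]
For a spatial direction, $\|Z\|_{L^2}\le Ch^{s+1}$, and the claim follows from the trace inequality in $\xi$. For the time direction, \eqref{hod} gives $\mu Z=-\dv\int_{t-h}^t\Delta_h^l\A(P)\,dt'$. Testing with $\zeta^2Z$, where $\zeta$ is a cut-off function, we get
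\[
\int\zeta^2Z^2\,dx'\,d\mu\,dt\le Ch^{1+s}\big(h^s+\|\zeta Z\|_{L^2}\big),
\]
and the claim follows again.

\emph{The energy estimate.} We have $\mu Z_t=\dv(D\A(P)\nabla Z+\mathcal R)$, with $\mathcal R$ now taken for $l+1$. Test this with $\zeta^2Z$, using Steklov averages. The cut-off need not vanish at the final time. We obtain $\|\nabla Z\|_{L^2}\le Ch^{s+\gamma}$, which is \eqref{nik} for $s+\gamma$.

Thus $\Psi$ and $\Psi_\xi$ lie in $L^2_\xi H^s_{x',t}$ for all $s$. So $\Psi$ is continuous in $\xi$ with values in $C^\infty$. Now $\partial_\xi\A_N(P)=b'(\xi)\Psi_t-\Delta'\Psi$ and $b'(\xi)\le C|\xi|^{-\alpha}$. Hence $\A_N(P)$, and with it $\Psi_\xi=-(1+|\nabla'\Psi|^2)/\A_N(P)$, is bounded with values in $C^\infty$. Then $\nabla'\Psi$ is Lipschitz in $\xi$, and the same two formulas show that $\Psi_\xi$ is $C^{1-\alpha}$ in $\xi$ on each side.
\end{proof}

The next lemma does not use (H).

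\begin{lemma}\label{cont}
Let $v$ be a weak solution in a space-time neighbourhood of $\Sigma\times\{T^*\}$, where $\Sigma=\Gamma_{T^*}$ is a smooth closed surface. Suppose that near each point of $\Sigma$, for $t\le T^*$, the function $\Psi$ is defined, has $\Psi_\xi>0$ and has the regularity of Lemma \ref{smooth}. Then, for $t$ in a full neighbourhood of $T^*$, the interface near $\Sigma$ is a graph over $\Sigma$ of class $C^2$ in space and time, and $|v|\ge cd$.
\end{lemma}

\begin{proof}
Use tubular coordinates $(x',x_N)\in\Sigma\times\mathbb R$, with $x_N$ reparametrized along each normal so that the volume element is $dx'dx_N$. The level sets $x_N=\Psi(x',\xi,t)$ again satisfy \eqref{hod}, now with a smooth function $\A[\Psi]=\A(x',\Psi,\nabla\Psi)$. At $\xi=\pm0$, $t=T^*$ we have $D_P\A=\mathrm{diag}(I,\Psi_\xi^{-2})$. So the equation is parabolic for $|\xi|\le\xi_0$ and $t$ near $T^*$, if $\xi_0$ is small.

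The level surfaces $v=\pm\xi_0$ are smooth across $t=T^*$, by interior regularity. Extend $\Psi$ to $t\le T^*+\theta$ by a linear extension operator in $t$. Add a correction, piecewise linear in $\xi$ and zero for $t\le T^*$, so that the result $\Psi^0$ describes these surfaces at $\xi=\pm\xi_0$. Integration in $\xi$ shows that
\[
\mu\Psi^0_t-\dv\A[\Psi^0]=\partial_\xi\mathcal R,
\]
where $\mathcal R$ is bounded in $\xi$ with values in $C^\infty$ and vanishes for $t\le T^*$.

Fix an integer $s>N/2+3$. Let $H^s$ be the Sobolev space on $\Sigma\times(-\infty,T^*+\theta)$ of functions vanishing for $t\le T^*$. Put
\[
Y=L^2_\xi H^s\cap L^\infty_\xi H^{s-1},\qquad X=\{\phi:\nabla\phi\in Y,\ \phi|_{\xi=\pm\xi_0}=0\}.
\]
The linearization at $\Psi^0$ is $\mu\phi_t-\dv(a\nabla\phi+a_0\phi)=\dv F$, with coefficients in $L^\infty_\xi C^\infty$ and $a$ positive definite. We claim that for $F\in Y$ it has a unique solution with $\|\phi\|_X\le C\|F\|_Y$.

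Galerkin's method in $H_0^1\subset L^2(dx'd\mu)$ gives a unique energy solution. Differentiation in $t$ and along vector fields on $\Sigma$ commutes with $\mu$. So the energy estimate gives inductively $\nabla\phi\in L^2_\xi H^s$, and hence $\phi\in C_\xi H^s$. By the equation, the $\xi$-derivative of the last component of $a\nabla\phi+a_0\phi+F$ is a finite measure with values in $H^{s-1}$. So this component, and therefore $\phi_\xi$, lies in $L^\infty_\xi H^{s-1}$. This proves the claim.

By Moser's product and composition estimates in $(x',t)$, the remainder
\[
\mathcal Q(\phi)=\A[\Psi^0+\phi]-\A[\Psi^0]-a\nabla\phi-a_0\phi
\]
satisfies $\|\mathcal Q(\phi_1)-\mathcal Q(\phi_2)\|_Y\le C(\|\phi_1\|_X+\|\phi_2\|_X)\|\phi_1-\phi_2\|_X$ near zero.

Multiply $\mathcal R$ by $\zeta((t-T^*)/\theta')$, where $\zeta$ is smooth, $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Since $\mathcal R$ vanishes to infinite order at $T^*$, the product tends to zero in $Y$ as $\theta'\to0$. The contraction principle gives a small $\phi\in X$ such that $\Psi^0+\phi$ solves \eqref{hod} for $t\le T^*+\theta'$.

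Returning to the variables $x$, we get a Lipschitz weak solution $(\tilde E,\tilde v)$ in the region $D_t$ between the two level surfaces. It has the stated properties, and it agrees with $(E,v)$ at $t=T^*$ and on $\partial D_t$.

Test $\partial_t|E-\tilde E|\le\Delta|v-\tilde v|$ with $\min\{1,\dist(x,\partial D_t)/\sigma\}$ and let $\sigma\to0$. Both differences are Lipschitz near $\partial D_t$ and vanish on it, so $\int_{D_t}|E-\tilde E|\,dx$ does not increase. Hence $E=\tilde E$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{s8}

\subsection{Verification of (H)}

Near $\Gamma$ write $\Gamma=\{\Phi=0\}$ with $\Phi\in C^1$ and $\nabla\Phi\ne0$. Approximate $\Phi$ in $C^1$ by polynomials. This gives analytic surfaces $\Gamma^j\to\Gamma$ whose normals have a common modulus of continuity.

By the Cauchy--Kovalevskaya theorem there is a harmonic function near $\Gamma^j$ which vanishes on $\Gamma^j$ and has normal derivative $1$. Choose continuous functions $v_0^j\to v_0$, converging uniformly, with the proper strict signs on the two sides of $\Gamma^j$. Take them equal to this harmonic function near $\Gamma^j$ and to $v_0$ near $\partial\Omega$. Let $(E^j,v^j)$ be the weak solutions. They are uniformly bounded, and $E^j(t)\to E(t)$ in $L^1$ for every $t$.

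Choose $r_0$ so that the following holds for $\Gamma$ and for all large $j$. The initial surface is $\ep_0^2$-flat at all scales up to $4r_0$. The $8r_0$-neighbourhood of $\Gamma$ lies in $\Omega$, and $|b(v_0^j)|\le\ep_0^6/2$ in it.

The local supersolutions $C_1+C_2|x-\bar x|^2+C_3t$ of \eqref{pme} show that $|b(v^j)|\le\ep_0^6$ in the $4r_0$-neighbourhood of $\Gamma$, for a time independent of $j$. By Lemma \ref{disp}, and by comparison with the constants $E=0$, $E=1$ near $\partial\Omega$, the phases do not change outside the $C\sqrt t$-neighbourhood of $\Gamma^j$. So there is $T>0$, independent of $j$, such that:
\begin{itemize}
\item all requirements of (H), except possibly the flatness of $S$, hold for $v^j$ and for $v$;
\item for $t\le T$ the interfaces are $\ep_0/2$-flat at all scales in $[\ep_0^7r_0,2r_0]$.
\end{itemize}

Note that $\ep_0$-flatness at all scales up to $r_0$ is preserved under $L^1$ limits of $E(\cdot,t)$. Indeed, a ball which misses the interface lies in one phase. So each interface point of the limit is a limit of interface points, and the inclusions defining flatness pass to the limit.

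Fix $j$. Near $\Gamma^j$ the initial function is a stationary solution, so it extends $v^j$ to $t<0$. By Lemma \ref{cont}, for a short time the interface of $v^j$ is $C^2$ and $|v^j|\ge cd$.

Let $T^*\le T$ be the largest time up to which the interface of $v^j$ is $\ep_0$-flat at all scales up to $r_0$. Then $T^*>0$, and (H) holds on $[0,T^*]$. There are no waiting points with $t_0>0$. At such a point $x_0$ would remain on the interface, and $|v^j|\ge cd$ for small $t$ would give $\F(x_0,r,[0,t_0])\ge c/r$.

Hence Lemmas \ref{nondeg} and \ref{smooth} apply at every point of the interface at time $T^*$, and so Lemma \ref{cont} applies at $T^*$. By Lemma \ref{imp}(i) with $\ep=\ep_0$ and by the choice of $T$, the interface at time $T^*$ is $\ep_0/2$-flat at all scales up to $2r_0$. Its $C^2$ continuation is therefore $\ep_0$-flat at all scales up to $r_0$ for some further time.

This forces $T^*=T$. Letting $j\to\infty$, we obtain (H) for $v$.

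\subsection{Proof of (a) and (b)}

By Lemmas \ref{pos} and \ref{C1}, $S=\{u=0\}$ is locally a graph with $f$ and $\nabla f$ continuous. The form of $W$ was found at the end of Section \ref{s3}.

Off $W$, all the assertions of (a) and (b) follow from Lemmas \ref{nondeg} and \ref{smooth} and from \eqref{hod}. On $W\cap\{t>0\}$, Lemma \ref{wait} gives the expansion in (a) with $\lambda^\pm=0$. Together with \eqref{ellc}, the same lemma shows that $\lambda^\pm$ are continuous at these points.

For fixed $x'$, the times at which $(x',f(x',t),t)\in W$ form an initial interval, possibly empty, on which $f(x',\cdot)$ is constant. After this interval,
\[
f_t=-(\lambda^+-\lambda^-)\sqrt{1+|\nabla f|^2}.
\]
The right side is continuous for $t>0$ and vanishes on $W$. So this identity holds for all $t>0$, and $f_t$ is continuous.

\subsection{Proof of (c)}

Suppose that $|u_0|\le C|x-x_0|^{2/(m-1)}$. For a small constant $c$, the function $(c|x-x_0|^2/(t_1-t))^{1/\alpha}$ is a supersolution of \eqref{pme}. For small $t_1$ it dominates $v_\pm$ on the parabolic boundary of $\Omega\times(0,t_1)$. Hence $\F(x_0,r,[0,t_1/2])\le Cr^{2/\alpha-2}\to0$, and $t_*(x_0)\ge\min\{T,t_1/2\}$.

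Now suppose that \eqref{nowait} holds, say with the plus sign, and that $(x_0,t_0)\in W$ for some $t_0>0$. Let $\nu$ be the normal to $\Gamma$ at $x_0$. By \eqref{small}, $\F(x_0,r,[0,t_0])\to0$ as $r\to0$. So by \eqref{strip} the interface in $B_{4r}(x_0)\times[0,t_0]$ lies in $|y|\le o(r)$.

Let $\mu$ be the mean of $u_0$ over $B=B_{r/4}(x_0+r\nu)$. Consider the Cauchy problem for the porous medium equation with initial function $u_0\mathbf 1_B$. Up to the time $t_1=cr^2\mu^{1-m}$ its solution is supported in $B_{r/2}(x_0+r\nu)$. By \eqref{nowait}, $t_1\to0$ along a sequence $r\to0$. Along this sequence the solution lies below $u_+$ for $t\le t_1$. Conservation of mass gives a point $p$ in that ball with $u(p,t_1)\ge c\mu$. Thus $v(p,t_1)^\alpha t_1\ge\beta r^2$ with a fixed $\beta>0$.

For small $r$ in the sequence, Lemma \ref{spread} gives
\[
v_+\ge c(r^2/t_0)^{1/\alpha}\big(y/r-o(1)\big)\quad\text{in }B_r(x_0)\times[t_0/4,t_0].
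\]
As $\alpha<2$, there is a fixed small $\eta'$ such that the pair $(\eta'r,t_0/4)$ is active at $(x_0,t)$ for every $t\in[t_0/2,t_0]$. Fix such an $r$ and put $\rho_j=\eta^j\eta'r$. Iterating Lemma \ref{act}(ii), we get
\[
|v(x_0+\rho_j\nu/2,t)|+|v(x_0-\rho_j\nu/2,t)|\ge c\rho_j^{\,q}\qquad\text{for }t\in[t_0/2,t_0],
\]
with $c$ independent of $j$. Since $q<2$, it follows that $\F(x_0,\rho_j,[0,t_0])\to\infty$, a contradiction. Hence $t_*(x_0)=0$, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AP} D.G. Aronson, L.A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, J. Differential Equations 39 (1981), 378--412.

\bibitem{ACS} I. Athanasopoulos, L. Caffarelli, S. Salsa, Regularity of the free boundary in parabolic phase-transition problems, Acta Math. 176 (1996), 245--282; Phase transition problems of parabolic type: flat free boundaries are smooth, Comm. Pure Appl. Math. 51 (1998), 77--112.

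\bibitem{Ca} L.A. Caffarelli, The regularity of free boundaries in higher dimensions, Acta Math. 139 (1977), 155--184.

\bibitem{Car} J. Carrillo, Entropy solutions for nonlinear degenerate problems, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{CK} S. Choi, I. Kim, Two phase Stefan-type problem: regularization near initial data by phase dynamics, arXiv:1012.1277.

\bibitem{De} S.P. Degtyarev, Classical solvability of multidimensional two-phase Stefan problem for degenerate parabolic equations, arXiv:1301.6534; doi:10.1007/s00030-014-0280-3.

\bibitem{DFS} D. De Silva, N. Forcillo, O. Savin, Perturbative estimates for the one-phase Stefan problem, arXiv:2007.08611.

\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, Harnack's Inequality for Degenerate and Singular Parabolic Equations, Springer, 2012.

\bibitem{DV} E. DiBenedetto, V. Vespri, On the singular equation $\beta(u)_t=\Delta u$, Arch. Ration. Mech. Anal. 132 (1995), 247--309.

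\bibitem{Du} G. Duvaut, R\'esolution d'un probl\`eme de Stefan, C. R. Acad. Sci. Paris 276 (1973), 1461--1463.

\bibitem{FGJ} F. Ferrari, D. Giovagnoli, D. Jesus, A transmission problem arising from the two-phase Stefan problem, arXiv:2608.24734.

\bibitem{HNS} M. Had\v zi\'c, G. Navarro, S. Shkoller, Local well-posedness and global stability of the two-phase Stefan problem, arXiv:1607.00681.

\bibitem{JRX} T. Jin, X. Ros-Oton, J. Xiong, Optimal regularity and fine asymptotics for the porous medium equation in bounded domains, arXiv:2211.06124.

\bibitem{Ko} H. Koch, Classical solutions to phase transition problems are smooth, Comm. Partial Differential Equations 23 (1998), 389--437.

\bibitem{Kr} N.V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{Me} A.M. Meirmanov, The Stefan Problem, de Gruyter, 1992.

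\bibitem{PSS} J. Pr\"uss, J. Saal, G. Simonett, Existence of analytic solutions for the classical Stefan problem, Math. Ann. 338 (2007), 703--755.

\bibitem{Ri} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972), 609--618.

\bibitem{Sa} P.E. Sacks, Continuity of solutions of a singular parabolic equation, Nonlinear Anal. 7 (1983), 387--409.

\bibitem{Va} J.L. V\'azquez, The Porous Medium Equation, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
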